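\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\OO}{\mathcal{O}}
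\newcommand{\EE}{\mathcal{E}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Spf}{\mathrm{Spf}}

\begin{document}

\title{Prismatic $F$-crystals and crystalline lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt and Scholze identified prismatic $F$-crystals on the ring of integers of a $p$-adic field $K$ with lattices in crystalline representations of $G_K$. We give a short proof of their theorem by computing modulo powers of $[\epsilon]-1$. It needs no slope filtrations, no vector bundles on adic spaces, no Breuil--Kisin theory and no Beilinson fibre square.
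\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $K$ is a field of characteristic $0$, complete for a discrete valuation whose residue field $k$ is perfect of characteristic $p>0$. We write $C$ for the completion of an algebraic closure $\overline K$, and put $G_K=\mathrm{Gal}(\overline K/K)$, $W=W(k)$, $K_0=W[1/p]$ and $X=\Spf(\OO_K)$.

\subsection{The theorem and the method}

A \emph{crystalline lattice} is a finite free $\Zp$-module $T$ with a continuous action of $G_K$ for which $T[1/p]$ is crystalline in the sense of Fontaine. These form a category $\Rep^{\crys}_{\Zp}(G_K)$. Fontaine's filtered $\varphi$-module $D_{\crys}(T[1/p])$ remembers $T$ only up to isogeny. Bhatt and Scholze \cite{BS23} found a description of $T$ itself, in terms of the absolute prismatic site $X_\Prism$ of \cite{BS22}, its structure sheaf $\OO_\Prism$, and the invertible ideal $\mathcal I_\Prism\subset\OO_\Prism$.

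\begin{definition}[{\cite[Definition 4.1]{BS23}}]
The category $\Vect^\varphi(X_\Prism,\OO_\Prism)$ of \emph{prismatic $F$-crystals} has as objects the vector bundles $\EE$ on $(X_\Prism,\OO_\Prism)$ together with an isomorphism $(\varphi^*\EE)[1/\mathcal I_\Prism]\simeq\EE[1/\mathcal I_\Prism]$. The \emph{\'etale realization} of $\EE$ is the $G_K$-module
\[ T(\EE)=\big(\EE(\Ainf)\otimes_{\Ainf}W(C^\flat)\big)^{\varphi=1}. \]
\end{definition}

\begin{theorem}[Bhatt--Scholze, {\cite[Theorem 1.2]{BS23}}]
\label{Main}
The $G_K$-module $T(\EE)$ is a crystalline lattice for every prismatic $F$-crystal $\EE$, and the resulting functor
\[ \Vect^\varphi(X_\Prism,\OO_\Prism)\longrightarrow\Rep^{\crys}_{\Zp}(G_K) \]
is an equivalence.
\end{theorem}

Our aim is a short proof of Theorem~\ref{Main}, with no restriction on $p$, on the ramification of $K$, or on the Hodge--Tate weights. The difficulty lies in essential surjectivity, which poses two problems. Fix a crystalline lattice $T$, and let $D=D_{\crys}(T[1/p])$.

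\begin{enumerate}[label=(\Alph*)]
\item One must construct the value $M$ of the desired crystal on $\Ainf$.
\item One must descend $M$. If $(P,I)$ is the self-product of the prism $\Ainf$ in $X_\Prism$, then $D$ supplies a descent isomorphism over the ring $S_P=P[I/p]^\wedge_p[1/p]$. The problem is to show that it is defined over $P[1/p]$.
\end{enumerate}

We solve both with one observation. Let $\mu=[\epsilon]-1\in\Ainf$ be the usual element, and factor it as $\mu=\xi\nu$, where $\nu=\varphi^{-1}(\mu)$ and $\xi$ generates $I$. Since $\xi\equiv\nu^{p-1}$ modulo $p$, the locus $|I|\le|p|\neq0$ on which $S_P$ lives is a tube around the divisor $\nu=0$ just as much as around $\xi=0$. It follows (Lemma~\ref{Key}) that
\begin{equation}
\label{eq:key}
P[1/p]/\mu^n\simeq S_P/\mu^n\qquad\text{for all }n\geq0.
\end{equation}
The same holds with $\Ainf$ in place of $P$, in which case $S_P$ becomes the period ring $B^+_{\max}$.

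For (A), the modules $T\otimes B^+_{\max}$ and $D\otimes B^+_{\max}$ differ only along $\mu=0$. By \eqref{eq:key}, the modification that turns one into the other can already be made over $\Ainf[1/p]$. We may thus \emph{define} $M$ by the formula
\begin{equation}
\label{eq:formula}
\varphi(M)=\big(T\otimes_{\Zp}\Ainf[1/\mu]\big)\cap\big(D\otimes_{K_0}B^+_{\max}\big),
\end{equation}
and check directly that it is free of the right rank (Proposition~\ref{Lattices}). For (B), \eqref{eq:key} shows that a Frobenius-invariant vector over $S_P$ is congruent modulo $\nu^n$ to a vector over $P[1/p]$. As $\varphi(\nu)=\xi\nu$, the difference is the sum of a geometric series that converges over $P$ (Proposition~\ref{Invariants}). Formula \eqref{eq:formula} also yields full faithfulness.

We take for granted only foundational facts about prisms (Recollection~\ref{PrismFacts}) and period rings (Recollection~\ref{Fontaine}), together with three standard results stated where they are used: the triviality of \'etale $\varphi$-modules over an algebraically closed field, the nonemptiness of the Berkovich spectrum, and the untilting of perfectoid fields. No result of \cite{BS23}, or of any other proof of Theorem~\ref{Main}, is used. The existence of Kisin's modules \cite{Kis06} comes out as a consequence (Corollary~\ref{Kisin}).

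\subsection{Relation to earlier proofs}

In \cite{BS23}, problem (A) is solved through weak admissibility. This takes the classification of vector bundles on the Fargues--Fontaine curve \cite{FF18}, a form of Kedlaya's slope theory \cite{Ked04}, and Kedlaya's algebraization theorem \cite{Ked20} for vector bundles on the analytic locus of $\mathrm{Spa}(\Ainf)$. Problem (B) is solved there with the Beilinson fibre square \cite{AMMN22}. Du and Liu \cite{DL26} start instead from Kisin's theory, which also rests on slope filtrations, and solve (B) by a close study of the self-product of the Breuil--Kisin prism; see \cite{DLMS24} for the relative case.

The two works closest to ours each remove one ingredient of \cite{BS23}. Guo and Reinecke \cite{GR24} avoid slope theory. They use the crystalline comparison isomorphism to glue an \'etale piece to a crystalline piece along a circle in $\mathrm{Spa}(\Ainf)$, and they still need \cite{Ked20} and the Beilinson fibre square. The idea of building $M$ from the comparison isomorphism is theirs. Pham \cite{Pha25} keeps slope theory but avoids the Beilinson fibre square. He proves that base change from $P$ to $S_P$ is fully faithful up to isogeny for any transversal prism $(P,(d))$, by successive $d$-adic approximation based on an estimate adapted from \cite{DL26}. The statement of our Proposition~\ref{Invariants} is a special case of his theorem.

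One could combine \cite{GR24} with \cite{Pha25}, but the resulting proof would still depend on gluing and algebraizing vector bundles on adic spaces, and on the estimate of Du--Liu and Pham. What we add is that \eqref{eq:key} replaces all of these. A different closed formula for the inverse of the equivalence, as Galois invariants with values in a prismatic period ring, was recently given by Guo \cite{Guo26}.

Several smaller ideas are borrowed as well. Comparing $\Ainf$ with $A_{\crys}$ along $\mu=0$, and using that Frobenius contracts there, goes back to Fontaine \cite[\S 5]{Fon94a} and is basic to the theory of Wach modules \cite{Wac96}. The freeness argument in Proposition~\ref{Lattices} is adapted from the proof of \cite[Lemma 4.6]{BMS18}, and Lemma~\ref{InvertNu} is a case of \cite[Lemma 4.26]{BMS18}. The general plan of descending from $\Ainf$, first rationally and then integrally, is that of \cite{BS23}. So are the ideas behind Lemma~\ref{Cover}, Proposition~\ref{IsCrys} and Lemma~\ref{Independent}. We give proofs of all these statements.

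\section{Descent from the $\Ainf$-prism}

This section describes prismatic $F$-crystals as modules over $\Ainf$ with a descent datum (Construction~\ref{Descent}), and shows that the integrality of such a datum can be read off from the Galois action (Lemma~\ref{GaloisPoints}).

\begin{notation}[Prisms over $\OO_K$ and $F$-modules]
A \emph{prism over $\OO_K$} is a bounded prism $(P,I)$ with a map $\OO_K\to P/I$, i.e., an object of $X_\Prism$. We write arrows in the direction of ring maps. For a map of prisms, ``(faithfully) flat'' means $(p,I)$-completely (faithfully) flat. As $k$ is perfect, $W\to P/I$ lifts uniquely to a map $W\to P$, which is a $\delta$-map. Thus all maps of prisms over $\OO_K$ are $W$-linear.

An \emph{$F$-module} over $P$ is a finite projective $P$-module $M$ with an isomorphism $(\varphi^*M)[1/I]\simeq M[1/I]$, which we view as a semilinear map $\varphi:M\to M[1/I]$. For $F$-modules $M$ and $M'$, the module $\Hom_P(M,M')$ is again an $F$-module, and its $\varphi$-invariant elements are the morphisms $M\to M'$.
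\end{notation}

\begin{recollection}[Input from the theory of prisms]
\label{PrismFacts}
Let $(P,I)$ be a bounded prism.
\begin{enumerate}
\item The ring $P$ is classically $(p,I)$-complete. Any map of prisms $(P,I)\to(P',I')$ has $I'=IP'$. A derived $(p,I)$-complete and $(p,I)$-completely flat $\delta$-$P$-algebra is discrete and is again a bounded prism \cite[Lemmas 3.5 and 3.7]{BS22}.
\item Given $v\in P$, there is a universal prism $P'$ over $P$ containing an element $u$ with $\delta(u)=0$ and $u\equiv v \bmod IP'$. It is flat over $P$ \cite[Proposition 3.13]{BS22}.
\item A ring map $P\to Q$ lifts uniquely to a $\delta$-map $P\to W(Q)$. Reduction modulo the ideal of the prism is an equivalence from perfect prisms to perfectoid rings \cite[Remark 2.7 and Theorem 3.10]{BS22}.
\item Finite projective modules satisfy descent along faithfully flat maps of bounded prisms \cite[Appendix A]{ALB23}.
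\end{enumerate}
\end{recollection}

\begin{notation}[The prism $A$ and the elements $\mu$, $\nu$, $\xi$]
Put $A=\Ainf=W(\OO_C^\flat)$, with Fontaine's map $\theta:A\to\OO_C$. Choose $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\OO_C^\flat$ with $\zeta_p\neq1$, and set
\[ \mu=[\epsilon]-1,\qquad \nu=\varphi^{-1}(\mu),\qquad \xi=\mu/\nu=\sum_{i=0}^{p-1}(1+\nu)^i. \]
Then $\xi$ generates $\ker\theta$, we have $\theta(\nu)=\zeta_p-1\neq0$, the ideals $\mu A$ and $\nu A$ are $G_K$-stable, and
\begin{equation}
\label{eq:relations}
\varphi(\nu)=\xi\nu,\qquad \xi\equiv\nu^{p-1}\bmod p,\qquad \xi\equiv p\bmod\nu.
\end{equation}
The pair $(A,(\xi))$ is a perfect prism over $\OO_K$ on which $G_K$ acts. If $\overline k$ is the residue field of $C$, the natural surjection $A\to W(\overline k)$ sends $\nu$ to $0$ and $\xi$ to $p$.

We call a prism $(P,I)$ over $A$ \emph{transversal} if $p$ is a nonzerodivisor on $P$ and $\xi$ is a nonzerodivisor on $P/p$. Since $I=\xi P$, this does not depend on the map $A\to P$.
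\end{notation}

\begin{lemma}[The prism $A$ is a cover]
\label{Cover}
For every prism $(P,I)$ over $\OO_K$, the coproduct $P\sqcup A$ of prisms over $\OO_K$ exists and is faithfully flat over $P$. The prisms $A^{(1)}=A\sqcup A$ and $A^{(2)}=A\sqcup A\sqcup A$ are transversal.
\end{lemma}

\begin{proof}
Let $\pi\in\OO_K$ be a uniformizer, with minimal polynomial $E$ over $W$. Let $(\mathfrak S,(E))$ be the Breuil--Kisin prism, so $\mathfrak S=W\llbracket u\rrbracket$ and $\delta(u)=0$. A map from $\mathfrak S$ to a prism over $\OO_K$ is the same as a lift of $\pi$ killed by $\delta$. Hence Recollection~\ref{PrismFacts}~(2), applied to any lift $v\in P$ of $\pi$, shows that $P\sqcup\mathfrak S$ exists and is flat over $P$. A choice of $\pi^\flat=(\pi,\pi^{1/p},\dots)$ gives a map $\mathfrak S\to A$, $u\mapsto[\pi^\flat]$, which is flat because $\OO_K\to\OO_C$ is. So $(P\sqcup\mathfrak S)\widehat\otimes_{\mathfrak S}A$ is a flat prism over $P$, and it has the universal property of $P\sqcup A$.

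For faithfulness, take a map $P/(p,I)\to\kappa$ to an algebraically closed field. It lifts to a map of prisms $P\to(W(\kappa),(p))$. A $k$-embedding $\overline k\to\kappa$ gives a map $A\to W(\kappa)$ of prisms over $\OO_K$. Thus our point lifts to $P\sqcup A$.

Finally, flatness over $A$ implies that the Koszul complex of $(p,\xi)$ on $A^{(i)}$ has no higher homology. So $\xi$ is a nonzerodivisor on $A^{(i)}/p$, and $A^{(i)}[p]$ is $\xi$-divisible. The latter module is derived $\xi$-complete, hence zero.
\end{proof}

\begin{construction}[$F$-crystals as descent data]
\label{Descent}
Let $p_1,p_2:A\to A^{(1)}$ be the two structure maps. By Lemma~\ref{Cover} and Recollection~\ref{PrismFacts}~(4), the functor $\EE\mapsto M=\EE(A)$ identifies $\Vect^\varphi(X_\Prism,\OO_\Prism)$ with the category of $F$-modules $M$ over $A$ equipped with an isomorphism of $F$-modules
\[ \alpha:p_1^*M\simeq p_2^*M \]
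that satisfies the cocycle condition over $A^{(2)}$.\footnote{The Frobenius descends along with the module, since for $h\gg0$ it is a map $\varphi^*M\to I^{-h}M$ of finite projective modules with descent data, and similarly for its inverse.} As $A$ is local, $M$ is free.

For $g\in G_K$, let $s_g:A^{(1)}\to A$ be the map with $s_gp_1=g$ and $s_gp_2=\mathrm{id}$. Then $s_g^*\alpha:g^*M\simeq M$ is the linearization of the action of $g$ on $M=\EE(A)$. This action induces the one on $T(\EE)$.
\end{construction}

\begin{lemma}[Testing on the Galois group]
\label{GaloisPoints}
Let $H$ be a free $F$-module over $A^{(1)}$, and let $\beta\in H[1/p]$ satisfy $\varphi(\beta)=\beta$. If $s_g^*\beta\in s_g^*H$ for all $g\in G_K$, then $\beta\in H$. If $s_g^*\beta=0$ for all $g\in G_K$, then $\beta=0$.
\end{lemma}

\begin{proof}
The second claim follows by applying the first to $p^{-n}\beta$ for all $n$. For the first, suppose that $\gamma=p^m\beta$ lies in $H\smallsetminus pH$ for some $m\geq1$.

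View $A^{(1)}$ as an $A$-algebra through $p_2$. The ring $Q=A^{(1)}/p$ is $\xi$-adically complete and $\xi$-torsionfree, so it is a bounded open subring of the Banach $C^\flat$-algebra $Q[1/\xi]$. Let $J\subset Q[1/\xi]$ be the ideal generated by the coordinates of $\gamma$. It is nonzero and finitely generated, and $\gamma=\varphi(\gamma)$ gives $J\subset J^p$. Hence $J$ is generated by an idempotent $e\neq0$. A nonzero Banach algebra has a bounded multiplicative seminorm \cite[Theorem 1.2.1]{Ber90}. Applying this to $Q[1/\xi]/(1-e)$, we find a complete algebraically closed extension $L/C^\flat$ and an $\OO_C^\flat$-algebra map $Q\to\OO_L$ that does not kill all coordinates of $\gamma$. Let $x:A^{(1)}\to W(\OO_L)$ be the corresponding $\delta$-map. Then $x^*\gamma$ is not divisible by $p$.

The pair $(W(\OO_L),(\xi))$ is a perfect prism, and $W(\OO_L)/\xi$ is the valuation ring of a field $L^\sharp$, the untilt of $L$ \cite[Theorem 3.5.3]{KL15}. The maps $xp_1$ and $xp_2$ induce two continuous $K$-embeddings $C\to L^\sharp$. Both carry $\overline K$ onto the algebraic closure of $K$ in $L^\sharp$, so they differ by some $g\in G_K$. By Recollection~\ref{PrismFacts}~(3), this means that $xp_1=xp_2g$, that is, $x=xp_2s_g$. But then $x^*\gamma=p^m(xp_2)^*s_g^*\beta$ is divisible by $p$, a contradiction.
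\end{proof}

\section{The locus $|I|\leq|p|$ modulo powers of $\mu$}

This section contains the core of the argument. We prove \eqref{eq:key} in Lemma~\ref{Key}, and deduce a result on lattices (Proposition~\ref{Lattices}) and a result on Frobenius invariants (Proposition~\ref{Invariants}). The field $K$ plays no role here.

\begin{construction}[The rings $R_P$ and $S_P$]
\label{Rings}
For a transversal prism $(P,I)$ over $A$, let $R_P$ be the $p$-adic completion of the subring $P[I/p]\subset P[1/p]$, and let $S_P=R_P[1/p]$. By \eqref{eq:relations}, we have
\begin{equation}
\label{eq:twocentres}
P[I/p]=P[\xi/p]=P[\nu^{p-1}/p].
\end{equation}
Also $\varphi(\xi)\equiv p\bmod\mu$, so $\varphi(\xi)/p\in1+\nu\cdot(\xi/p)P$. Hence $\varphi$ extends to $R_P$. Moreover $\varphi(\xi)/p$ is a unit of $R_P$, because $\nu^{p-1}\in pR_P$. It follows that
\begin{equation}
\label{eq:units}
\varphi^i(\xi)\in S_P^\times\qquad\text{for all }i\geq1,
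\end{equation}
and that $\varphi$ extends to $S_P[1/I]$ and to $S_P[1/\mu]$. The rings $R_P$, $S_P$ and $S_P[1/I]$ with their Frobenius maps are functorial in $(P,I)$, and do not depend on the map $A\to P$. We abbreviate $R=R_A$ and $S=S_A$.
\end{construction}

\begin{lemma}[Comparing $P$ and $S_P$]
\label{Key}
Let $(P,I)$ be a transversal prism over $A$.
\begin{enumerate}
\item The element $\mu$ is a nonzerodivisor on $P$ and on $S_P$. If $s\in S_P$ and $\mu s\in R_P$, then $p^2s\in R_P$.
\item The map $P[1/p]/\xi^a\nu^b\to S_P/\xi^a\nu^b$ is an isomorphism for all $a,b\geq0$.
\item The map $P\to S_P$ is injective, and $P[1/\mu]\cap S_P=P$ inside $S_P[1/\mu]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following fact repeatedly. If $Q$ is a $p$-complete and $p$-torsionfree ring and $y\in Q$ is a nonzerodivisor modulo $p$, then $y$ is a nonzerodivisor, and $Q/y$ is again $p$-complete and $p$-torsionfree. By \eqref{eq:relations}, this applies to each $\xi^a\nu^b\in P$.

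Let $f$ be either $\xi$ or $\nu^{p-1}$. The polynomial $pz-f\in P[z]$ is a nonzerodivisor modulo $p$. So $P[z]/(pz-f)$ is $p$-torsionfree, and therefore equals $P[f/p]$. By \eqref{eq:twocentres}, we get
\[ R_P/p=\big(P/(p,f)\big)[z],\qquad z=f/p. \]
In particular, $f/p\in R_P$ is a nonzerodivisor modulo $p$. This proves (1), in view of the identity $\nu^{p-2}\mu=p^2\cdot(\xi/p)\cdot(\nu^{p-1}/p)$.

Next, $P/f\to R_P/(f/p)$ is a map of $p$-complete and $p$-torsionfree rings which is bijective modulo $p$, so it is bijective. Inverting $p$ gives (2) for $\xi$ and for $\nu^{p-1}$, hence also for $\nu$. The general case follows by d\'evissage, using (1).

Finally, $P/\mu^n$ is $p$-torsionfree, so it injects into $S_P/\mu^n$ by (2). As $P$ is $\mu$-adically separated, this gives both claims in (3).
\end{proof}

\begin{proposition}[Modifications along $\mu$ are defined over $A$]
\label{Lattices}
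Let $T$ be a free $\Zp$-module of rank $r$, and let $L$ be the $S$-span of an $S[1/\mu]$-basis of $T\otimes S[1/\mu]$. Then
\[ N=(T\otimes A[1/\mu])\cap L \]
is a free $A$-module of rank $r$, with $N[1/\mu]=T\otimes A[1/\mu]$ and $N\otimes_AS=L$.
\end{proposition}

\begin{proof}
Write $T_A=T\otimes A$ and $T_S=T\otimes S$. After multiplying $L$ by a power of $\mu$, we may assume that $\mu^nT_S\subset L\subset T_S$ for some $n$. Then $N=T_A\cap L$ by Lemma~\ref{Key}~(3). In particular $\mu^nT_A\subset N\subset T_A$, and $N/p$ injects into $T_A/p\simeq(\OO_C^\flat)^r$. By Lemma~\ref{Key}~(2), we have $T_S=T_A[1/p]+\mu^nT_S$, and so
\[ L=N[1/p]+\mu^nT_S. \]
Thus $N$ generates $L$ over $S$, and it generates $T_A[1/\mu]$ over $A[1/\mu]$. These two modules are free of rank $r$. It therefore suffices to generate $N$ by $r$ elements, as they will be a basis of all three modules.

Let $L^\circ$ be the $R$-span of an $S$-basis of $L$, scaled by a power of $p$ so that $\mu^nT\subset L^\circ$. Then $\mu^nN\subset L^\circ$, so $N\subset p^{-2n}L^\circ$ by Lemma~\ref{Key}~(1). The surjection $A\to W(\overline k)$ sends $\xi$ to $p$, so it extends to $R$. Let $\Lambda$ be the image of $N$ in the $r$-dimensional vector space $L\otimes_SW(\overline k)[1/p]$. It is a $W(\overline k)$-submodule which spans this space and is bounded, so it is free of rank $r$. Choose $e_1,\dots,e_r\in N$ lifting a basis of $\Lambda$.

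Let $e_0\in N$ be arbitrary. As $N/p\subset(\OO_C^\flat)^r$, there is a nontrivial relation $\sum_{i=0}^ra_ie_i=0$ in $N/p$ with $a_i\in\OO_C^\flat$. Dividing by a coefficient of largest absolute value, we may assume that some $a_i$ is a unit. The images of $e_1,\dots,e_r$ in $\Lambda/p$ are linearly independent over $\overline k$, so $a_0$ must then be a unit. Hence $e_1,\dots,e_r$ generate $N/p$. They generate $N$, since $A$ is $p$-complete and $N$ is $p$-adically separated.
\end{proof}

\begin{proposition}[Frobenius invariants are bounded, cf.\ \cite{Pha25}]
\label{Invariants}
Let $(P,I)$ be a transversal prism over $A$, and let $H$ be a free $F$-module over $P$. Every $x\in H\otimes_PS_P$ with $\varphi(x)=x$ lies in $H[1/p]$.
\end{proposition}

\begin{proof}
We work inside $H\otimes S_P[1/\mu]$. Choose $n\geq0$ so that the semilinear operator $\psi=\xi^n\varphi$ carries $H$ into $\xi H$. Then
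\[ \psi\big((p,\xi)^iH\big)\subset(p,\xi)^{i+1}H\qquad\text{and}\qquad\psi(H\otimes R_P)\subset p\,(H\otimes R_P). \]
So $1-\psi$ is bijective on both $H$ and $H\otimes R_P$, with inverse $\sum_{i\geq0}\psi^i$.

By Lemma~\ref{Key}~(2), after multiplying $x$ by a power of $p$, we can write $x=x_0+\nu^ny$ with $x_0\in H$ and $y\in H\otimes R_P$. As $\varphi(\nu)=\xi\nu$, the equation $\varphi(x)=x$ becomes
\[ (1-\psi)(y)=\nu^{-n}\big(\varphi(x_0)-x_0\big). \]
The left side lies in $H\otimes S_P$ and the right side in $H[1/\mu]$. By Lemma~\ref{Key}~(3), both lie in $H$. Hence $y\in H$, and so $x\in H$.
\end{proof}

\section{From $F$-crystals to lattices: crystallinity and full faithfulness}

We now show that the \'etale realization of a prismatic $F$-crystal is crystalline, and that the value of the crystal on $A$ is given by \eqref{eq:formula} (Proposition~\ref{IsCrys}). Full faithfulness follows at once.

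\begin{recollection}[Input from rational $p$-adic Hodge theory]
\label{Fontaine}
By definition, $R$ and $S$ are the period rings $A_{\max}$ and $B^+_{\max}$, and $B_{\max}=S[1/t]$ with $t=\log(1+\mu)$. As $\mu\in p\nu R$, the element $t/\mu=\sum_{n\geq0}(-\mu)^n/(n+1)$ lies in $1+\nu R\subset R^\times$. So $B_{\max}=S[1/\mu]$. By Lemma~\ref{Key}~(2), the $\xi$-adic completion of $S$ is $B^+_{\dR}$. We use the following facts, for which see \cite{Fon94a}, \cite[\S\S 3, 5]{Fon94b} and \cite[\S III.2]{Col98}.
\begin{enumerate}
\item The ring $A_{\crys}$ is a $p$-complete and $G_K$-stable $A$-subalgebra of $R$, and its endomorphism $\varphi$ lifts Frobenius. The group $G_K$ acts continuously on the $\Qp$-Banach space $S$, and on $t$ by the cyclotomic character.
\item A $\Qp$-representation $V$ of $G_K$ is crystalline if and only if $V\otimes B_{\max}$ has a basis of $G_K$-invariant vectors.\footnote{One may use $B_{\max}$ in place of $B_{\crys}$ because $\varphi(B_{\max})\subset B_{\crys}\subset B_{\max}$.} In that case $D=D_{\crys}(V)=(V\otimes B_{\max})^{G_K}$ is the $K_0$-span of any such basis, and $\varphi$ is bijective on $D$.
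\item A crystalline representation is de Rham. In particular, the Hodge filtration on $D_K=D\otimes_{K_0}K$ satisfies
\[ V\otimes_{\Qp}B^+_{\dR}=\sum_i\Fil^iD_K\otimes_K\xi^{-i}B^+_{\dR}\quad\text{inside}\quad V\otimes_{\Qp}B_{\dR}=D_K\otimes_KB_{\dR}. \]
\end{enumerate}
\end{recollection}

\begin{lemma}[Trivializing an $F$-module away from $\nu$]
\label{InvertNu}
Let $M$ be an $F$-module of rank $r$ over $A$, and let $T=(M\otimes_AW(C^\flat))^{\varphi=1}$. Then $T$ is free of rank $r$ over $\Zp$, and $M[1/\nu]=T\otimes A[1/\nu]$ inside $M\otimes_AW(C^\flat)$.
\end{lemma}

\begin{proof}
The elements $\xi$ and $\nu$ are units of $W(C^\flat)$. As $C^\flat$ is algebraically closed, a finite free $W(C^\flat)$-module with a bijective semilinear Frobenius has a basis of invariant vectors \cite[Proposition 4.1.1]{Kat73}. So $T$ is free of rank $r$, and $T\otimes W(C^\flat)=M\otimes W(C^\flat)$. It suffices to show that $T\subset M[1/\nu]$, since the same statement for the dual of $M$ gives the reverse inclusion.

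Fix a basis of $M$. Let $F\in\GL_r(A[1/\xi])$ be the matrix of $\varphi$, and choose $h\geq0$ so that $G=\xi^hF^{-1}$ has entries in $A$. If $x\in T$, the coordinate vector $y\in W(C^\flat)^r$ of $\nu^hx$ satisfies $\varphi(y)=Gy$. We show by induction on $n$ that $y\in A^r+p^nW(C^\flat)^r$, which gives $y\in A^r$. Suppose that $y=y_0+p^ny_1$ with $y_0\in A^r$. Then $\varphi(y_1)-Gy_1\in A^r$, because $W(C^\flat)/A$ is $p$-torsionfree. The reduction $\overline y_1\in(C^\flat)^r$ thus satisfies $\|\overline y_1\|^p\leq\max(\|\overline y_1\|,1)$ for the maximum norm. So $\overline y_1\in(\OO_C^\flat)^r$, which completes the induction.
\end{proof}

\begin{proposition}[The \'etale realization is crystalline and determines $\EE(A)$]
\label{IsCrys}
Let $\EE$ be a prismatic $F$-crystal, and put $M=\EE(A)$, $T=T(\EE)$ and $V=T[1/p]$. Then $T$ is a crystalline lattice. Moreover, if we view $M$ as a submodule of $T\otimes A[1/\nu]$, then
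\[ \varphi(M)=(T\otimes A[1/\mu])\cap(D_{\crys}(V)\otimes_{K_0}S)\quad\text{inside}\quad V\otimes B_{\max}. \]
\end{proposition}

\begin{proof}
As $\varphi$ is an automorphism of $A$, the subset $N=\varphi(M)$ is an $A$-submodule, and it is $G_K$-equivariantly isomorphic to $\varphi^*M$. By Lemma~\ref{InvertNu}, we have $N[1/\mu]=T\otimes A[1/\mu]$. We claim that $N\otimes_AS$ has a basis of $G_K$-invariant vectors.

The element $\xi^p$ vanishes in $A_{\crys}/p$. So for $n\geq1$, the map $\varphi^n:(A,(\xi))\to(A_{\crys},(p))$ is a $G_K$-equivariant map of prisms, and we use it to make $A_{\crys}$ a prism over $\OO_K$. The structure map $\OO_K\to A_{\crys}/p$ sends a uniformizer $\pi$ to $[\pi^\flat]^{p^n}$. Take $n$ so large that this is zero. Regard $(W,(p))$ as a prism over $\OO_K$ through $\OO_K\to k$. Then $\varphi^n:W\to A_{\crys}$ is also a map of prisms over $\OO_K$, and it is fixed by $G_K$. Since $\EE$ is a crystal, we obtain equivariant isomorphisms
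\[ M\otimes_{A,\varphi^n}A_{\crys}\simeq\EE(A_{\crys})\simeq\EE(W)\otimes_{W,\varphi^n}A_{\crys}, \]
where $G_K$ acts trivially on $\EE(W)$. Hence $(\varphi^n)^*M\otimes_AS$ has an invariant basis. By \eqref{eq:units}, the Frobenius of $M$ induces equivariant isomorphisms $(\varphi^{i+1})^*M\otimes_AS\simeq(\varphi^i)^*M\otimes_AS$ for $i\geq1$. This proves the claim.

For $h\gg0$, we have $t^hV\subset N\otimes_AS\simeq S^r$, so $G_K$ acts continuously on $V$. As $V\otimes B_{\max}=N\otimes_AB_{\max}$, Recollection~\ref{Fontaine}~(2) shows that $V$ is crystalline and that $N\otimes_AS=D_{\crys}(V)\otimes_{K_0}S$. Finally, $N=N[1/\mu]\cap(N\otimes_AS)$ by Lemma~\ref{Key}~(3).
\end{proof}

\begin{proof}[Proof of full faithfulness in Theorem~\ref{Main}]
Let $(M,\alpha)$ and $(M',\alpha')$ be two prismatic $F$-crystals, presented as in Construction~\ref{Descent}, with \'etale realizations $T$ and $T'$. Since $M\subset T\otimes A[1/\nu]$, and likewise for $M'$, a morphism between them is determined by its \'etale realization.

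Conversely, let $w:T\to T'$ be a $G_K$-equivariant $\Zp$-linear map. By Proposition~\ref{IsCrys}, the map $w\otimes1$ carries $\varphi(M)$ into $\varphi(M')$. It therefore restricts to a $G_K$-equivariant map of $F$-modules $v:M\to M'$. The element
\[ \beta=\alpha'\circ p_1^*v-p_2^*v\circ\alpha\in\Hom(p_1^*M,p_2^*M') \]
is $\varphi$-invariant, and $s_g^*\beta=0$ for all $g$ because $v$ is equivariant. So $\beta=0$ by Lemma~\ref{GaloisPoints}. Thus $v$ is a morphism of $F$-crystals, and it induces $w$.
\end{proof}

\section{From lattices to $F$-crystals: essential surjectivity}

Fix a crystalline lattice $T$ of rank $r$, and put $V=T[1/p]$ and $D=D_{\crys}(V)$. We define an $F$-module $M$ over $A$ in \S\ref{ss:module}, and describe its pullbacks to the rings $S_P$ in terms of $D$ in \S\ref{ss:pullbacks}. In \S\ref{ss:end}, this description provides the descent datum.

\subsection{The module over $\Ainf$}
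\label{ss:module}

\begin{construction}[The module $M$]
Inside $V\otimes B_{\max}=D\otimes_{K_0}B_{\max}$, form the $G_K$-stable $A$-module
\[ N=(T\otimes A[1/\mu])\cap(D\otimes_{K_0}S). \]
Let $M\subset T\otimes A[1/\nu]$ be the preimage of $N$ under the bijection $\varphi:T\otimes A[1/\nu]\to T\otimes A[1/\mu]$. It is again a $G_K$-stable $A$-module.
\end{construction}

\begin{example}[The Tate twist]
If $T=\Zp(1)$, then $D=T\otimes K_0t^{-1}$. As $t/\mu\in S^\times$, we get $N=T\otimes\mu^{-1}A$ and $M=T\otimes\nu^{-1}A$. This is the Breuil--Kisin twist $A\{1\}$.
\end{example}

\begin{lemma}
\label{Module}
The module $M$ is free of rank $r$, and $\varphi$ makes it an $F$-module over $A$. Inside $V\otimes B_{\max}$, we have
\[ M[1/\nu]=T\otimes A[1/\nu]\qquad\text{and}\qquad M\otimes_AS[1/\xi]=D\otimes_{K_0}S[1/\xi]. \]
\end{lemma}

\begin{proof}
By Proposition~\ref{Lattices}, the module $N$ has a basis $e=(e_1,\dots,e_r)$ which is also a basis of $T\otimes A[1/\mu]$ and of $D\otimes S$. Both $e$ and $\varphi(e)$ are then bases of $T\otimes A[1/\varphi(\mu)]$. Both are also bases of $D\otimes S$, as $\varphi$ is bijective on $D$. So $\varphi(e)=eF$, where $F$ and $F^{-1}$ have entries in $A[1/\varphi(\mu)]\cap S$. Since $\varphi(\mu)=\varphi(\xi)\mu$, this ring equals $A[1/\varphi(\xi)]$, by \eqref{eq:units} and Lemma~\ref{Key}~(3).

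Now $m=\varphi^{-1}(e)$ is a basis of $M$ and of $T\otimes A[1/\nu]$, and
\[ \varphi(m)=e=m\cdot\varphi^{-1}(F),\qquad\varphi^{-1}(F)\in\GL_r(A[1/\xi]). \]
Thus $M$ is an $F$-module and $M[1/\xi]=N[1/\xi]$. The latter gives the last equality in the lemma.
\end{proof}

\subsection{Pullbacks to transversal prisms}
\label{ss:pullbacks}

Let $f:A\to P$ be a map of prisms over $\OO_K$, with $(P,I)$ transversal. It induces a $K_0$-algebra map $S[1/\xi]\to S_P[1/I]$. By base change, Lemma~\ref{Module} gives a $\varphi$-equivariant isomorphism
\[ \iota_f:f^*M\otimes_PS_P[1/I]\simeq D\otimes_{K_0}S_P[1/I]. \]
It is compatible with further base change along maps $P\to P'$ of transversal prisms over $\OO_K$.

\begin{lemma}[Independence of the map from $A$]
\label{Independent}
The submodule $\iota_f(f^*M\otimes_PS_P)$ of $D\otimes_{K_0}S_P[1/I]$ is the same for all maps $f:A\to P$ of prisms over $\OO_K$.
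\end{lemma}

\begin{proof}
Let $\widehat S_P$ be the $I$-adic completion of $S_P$. By Lemma~\ref{Key}~(2), we have $\widehat S_P/I=(P/I)[1/p]$. As $K/K_0$ is separable, the structure map $K\to(P/I)[1/p]$ lifts uniquely to a $K_0$-algebra map $K\to\widehat S_P$. By uniqueness, the map $B^+_{\dR}=\widehat S_A\to\widehat S_P$ induced by any $f$ is $K$-linear.

Since $\nu$ is a unit of $B^+_{\dR}$, Lemma~\ref{Module} gives $M\otimes_AB^+_{\dR}=V\otimes B^+_{\dR}$. So Recollection~\ref{Fontaine}~(3) shows, after base change, that
\[ \iota_f(f^*M\otimes_P\widehat S_P)=\sum_i\Fil^iD_K\otimes_KI^{-i}\widehat S_P\quad\text{inside}\quad D\otimes_{K_0}\widehat S_P[1/I]. \]
The right side does not involve $f$. The submodule in the lemma is its preimage in $D\otimes_{K_0}S_P[1/I]$, because $S_P[1/I]/S_P=\widehat S_P[1/I]/\widehat S_P$.
\end{proof}

\subsection{End of the proof}
\label{ss:end}

\begin{proof}[Proof of essential surjectivity in Theorem~\ref{Main}]
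Let $P=A^{(1)}$, which is transversal by Lemma~\ref{Cover}, and consider the free $F$-module $H=\Hom_P(p_1^*M,p_2^*M)$. By Lemma~\ref{Independent},
\[ \alpha=\iota_{p_2}^{-1}\circ\iota_{p_1} \]
is a $\varphi$-invariant element of $H\otimes_PS_P$. By Proposition~\ref{Invariants}, it lies in $H[1/p]$.

For $g\in G_K$, we have $s_g^*\alpha=\iota_{\mathrm{id}}^{-1}\circ\iota_g$. The map $\iota_{\mathrm{id}}$ is $G_K$-equivariant and $G_K$ acts trivially on $D$. So for $m\in M$, we have
\[ \iota_g(m\otimes1)=(1\otimes g)(\iota_{\mathrm{id}}(m))=\iota_{\mathrm{id}}(gm). \]
Thus $s_g^*\alpha$ is the linearization of the action of $g$ on $M$, which is an isomorphism $g^*M\simeq M$. Lemma~\ref{GaloisPoints} now shows that $\alpha\in H$. The same reasoning applies to $\alpha^{-1}$, so $\alpha$ is an isomorphism of $F$-modules $p_1^*M\simeq p_2^*M$.

Let $q_1,q_2,q_3:A\to A^{(2)}$ be the structure maps. Over $S_{A^{(2)}}[1/I]$, the three pullbacks of $\alpha$ are the maps $\iota_{q_j}^{-1}\circ\iota_{q_i}$ for $i<j$, and these satisfy the cocycle condition. As $A^{(2)}$ injects into this ring by Lemma~\ref{Key}, the cocycle condition holds over $A^{(2)}$.

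By Construction~\ref{Descent}, the pair $(M,\alpha)$ defines a prismatic $F$-crystal $\EE$ with $\EE(A)=M$. Our computation of $s_g^*\alpha$ shows that this identification is $G_K$-equivariant. Since $M[1/\nu]=T\otimes A[1/\nu]$, we conclude that $T(\EE)=(T\otimes W(C^\flat))^{\varphi=1}=T$ as $G_K$-modules.
\end{proof}

The proof did not use that crystalline representations have finite height, so we recover this theorem of Kisin. Let $\mathfrak S\to A$, $u\mapsto[\pi^\flat]$, be as in the proof of Lemma~\ref{Cover}, and let $K_\infty\subset\overline K$ be the field generated over $K$ by the components of $\pi^\flat$.

\begin{corollary}[Kisin \cite{Kis06}]
\label{Kisin}
For every crystalline lattice $T$, there is an $F$-module $\mathfrak M$ over $(\mathfrak S,(E))$ with a $G_{K_\infty}$-equivariant isomorphism $(\mathfrak M\otimes_{\mathfrak S}W(C^\flat))^{\varphi=1}\simeq T$.
\end{corollary}

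\begin{proof}
Write $T=T(\EE)$, and take $\mathfrak M=\EE(\mathfrak S)$. The isomorphism $\mathfrak M\otimes_{\mathfrak S}A\simeq\EE(A)$ is $G_{K_\infty}$-equivariant, because $G_{K_\infty}$ fixes the map $\mathfrak S\to A$.
\end{proof}

\end{document}
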